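# Positional ω-regular languages: a short proof of the characterisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casares and Ohlmann characterised the ω-regular objectives for which the protagonist never needs memory, in terms of signature automata, ε-complete automata and universal graphs. They also showed that it suffices to test finite one-player games. We give a short, self-contained proof of their whole theorem. We build a signature automaton directly from the language, by iterating one construction that rests on an elementary fact about idempotents in finite monoids. A second direct argument shows that every automaton for the language is ε-completable.

## 1. Introduction

### 1.1 Context: Playing without memory

Two players, Eve and Adam, build an infinite path in an edge-coloured graph, and Eve wins if its sequence of colours belongs to a fixed objective $W$. The objective is *positional* if, in every such game, Eve has an optimal strategy that looks only at the current vertex.

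**The characterisation.** Casares and Ohlmann [CO26, Theorem 3.1] characterised positionality for ω-regular objectives. Their theorem contains a *1-to-2-player lift*: positionality over finite games without Adam implies positionality over all games. From the theorem they derive polynomial-time decidability and the ω-regular case of Kopczyński's conjecture on unions.

**The original proof.** The hard step turns a parity automaton into a signature automaton [CO26, Section 5.2 and Appendix A]. For each even priority, the normalised automaton is made history-deterministic, safe-centralised, determinised again and polished. The procedure restarts when polishing removes states. The assertion that *every* automaton for $W$ is ε-completable comes afterwards, by applying closure under union to an auxiliary game.

**Later work.** The same authors found a shorter proof of part of the theorem, by an extraction argument on ordinals [CO25]. It starts from two-player games and, as they point out, does not recover the 1-to-2-player lift. Colcombet and Idir [CI26] and Newman and Plummer [NP26] characterise positionality by closure conditions on words, and Idir [Idi26] does so by a class of Büchi automata. These works build on [CO26]. We know of no earlier proof of the lift other than the original one.

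### 1.2 Contributions and organisation

We prove all the equivalences of [CO26, Theorem 3.1] in one cycle of implications. The proof uses no normal form, minimisation, re-determinisation, polishing or closure under union. We assume only the textbook facts listed in Section 2.2.

#### Technical tools

**Pivots.** A pivot is a winning loop that makes the pieces between its occurrences independent of one another. Pivots exist by a minimality argument in a finite monoid, of a kind that is standard in the theory of Green's relations. For a positional objective, each pivot yields a totally ordered transition system. The exchange argument giving this order goes back to Colcombet and Niwiński [CN06]. The states play the role of the safe languages of [AK22], and pivots are close in spirit to the pointed classes of [LW25, CLW26].

**Towers.** We alternately add these ordered systems and delete the transitions that lie on no losing loop. The process stops because a finite monoid shrinks at each round. The result is essentially a layered automaton in the sense of Casares, Löding and Walukiewicz [CLW26], a model that generalises both Zielonka trees [Zie98] and signature automata. We use none of their results.

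**Interleaving.** Two losing loops, each cut into blocks, can be combined into a losing loop that alternates between the two sets of blocks. This gives ε-completability of every automaton without any game.

The last part of the cycle (Section 5.4) follows [CO26] and [Ohl23], with a shortcut for monotonicity. It is included for completeness.

#### Organisation of the paper

Section 2 fixes notation and Section 3 states the theorem. Section 4 illustrates pivots on an example. Section 5 contains the proof.

## 2. Preliminaries

### 2.1 Games and positionality

**Games.** A *$\Sigma$-graph* is a directed graph, possibly infinite, with edges labelled in $\Sigma$ and no dead-ends. A *$W$-game*, for $W\subseteq\Sigma^\omega$, is a $(\Sigma\cup\{\varepsilon\})$-graph with no infinite path of ε-edges, whose vertices are divided between Eve and Adam. The owner of the current vertex chooses the next edge. Eve wins a play if its label, with ε erased, is in $W$. The game is *ε-free* if it has no ε-edge, and an *Eve-game* if Eve owns every vertex.

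**Positionality.** A strategy is *positional* if its choice depends only on the current vertex. The objective $W$ is *positional* over a class of games if, in each of them, a single positional strategy wins from all the vertices from which Eve can win.

**Universal graphs.** A vertex of a $\Sigma$-graph *satisfies* $W$ if all infinite paths from it have their label in $W$. A *morphism* is a map on vertices that preserves labelled edges. A graph $U$ is *$(\kappa,W)$-universal* if every $\Sigma$-graph with fewer than $\kappa$ vertices has a morphism to $U$ that sends vertices satisfying $W$ to vertices satisfying $W$.

A totally ordered graph is *monotone* if $v\ge u\xrightarrow{a}u'\ge v'$ implies $v\xrightarrow{a}v'$. In such a graph, any vertex below one that satisfies $W$ also satisfies $W$.

### 2.2 Automata over infinite words

**Parity automata.** A *parity automaton* $\mathcal A$ has finitely many states, an initial state $q_{\mathrm{init}}$, and transitions $q\xrightarrow{a:y}q'$, where the *priority* $y$ ranges over a finite subset of $\mathbb N$. A run is accepting if the lower limit of its priorities is even. We write $L(\mathcal A_q)$ for the language accepted from $q$. In a deterministic automaton, each state has exactly one transition on each letter, and $q\cdot w$ is the state reached from $q$ on $w$.

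An automaton has *ε-transitions* only when we say so. Labels are then read with ε erased, and the language still consists of infinite words. We write $q\xrightarrow{w:y}q'$ for a finite path with label $w$ and least priority $y$ (the empty path has $y=\infty$). The notation $q\xrightarrow{w:\ge y}q'$ is used similarly.

An automaton is *history-deterministic* if it has a *resolver*. This is a rule that extends the run on each new letter $a$ by a finite path labelled $a$, knowing only the letters read so far, and that produces an accepting run on every word of the language.

**Standard facts.** The *ω-regular* languages are those recognised by parity automata. We use three classical facts [PP04]:

- they are recognised by deterministic parity automata;
- they are closed under Boolean operations;
- every non-empty one contains an ultimately periodic word.

**Residuals.** For a language $L$, let $u^{-1}L=\{w\mid uw\in L\}$. The *residuals* of an ω-regular $W$ are the finitely many languages $u^{-1}W$. By convention, if $s$ is the empty word, then $s^\omega$ belongs to no residual.

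## 3. Positionality of ω-regular objectives: Statement of the result

Signature automata are defined in Section 5.1, and ε-complete automata in Section 5.3.

**Theorem 1** (Casares and Ohlmann). *For an ω-regular $W\subseteq\Sigma^\omega$, the following are equivalent.*

- **(1)** *$W$ is positional over finite ε-free Eve-games.*
- **(2)** *Some deterministic, fully progress consistent signature automaton recognises $W$.*
- **(3)** *Some deterministic ε-completable parity automaton recognises $W$.*
- **(3′)** *Some history-deterministic ε-complete parity automaton recognises $W$.*
- **(3″)** *Every parity automaton recognising $W$, deterministic or not, is ε-completable.*
- **(4)** *For every cardinal $\kappa$, there is a well-ordered monotone $(\kappa,W)$-universal graph.*
- **(5)** *$W$ is positional over all games.*

We prove
$$(1)\Rightarrow(2)\Rightarrow(3'')\Rightarrow(3)\Rightarrow(3')\Rightarrow(4)\Rightarrow(5)\Rightarrow(1).$$
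The first two implications occupy Sections 5.2 and 5.3. The implication (3″) ⇒ (3) holds because $W$ has a deterministic automaton. For (3) ⇒ (3′), the original deterministic automaton is a resolver for its completion. Section 5.4 proves (3′) ⇒ (4) ⇒ (5), and (5) ⇒ (1) is trivial.

## 4. Warm-up: Finding an order in the language

**Example 2.** Over $\{a,b,c\}$, let $W$ consist of the words with finitely many factors $ac$ or finitely many factors $bb$. This objective is also an example in [CO26]. Call a finite word $s$ winning if $s^\omega\in W$.

The word $e=a$ is winning, and so are $e\,c$ and $e\,bb$, but $e\,c\,e\,bb$ is not. This $e$ leaves open which of the two conditions is to be met.

For $e=ac$ the choice has been made: $es$ is winning exactly when $s$ avoids $bb$. Hence $eses'$ is winning exactly when $es$ and $es'$ both are. We call such an $e$ a pivot. The language $K=\{s\mid es\text{ is winning}\}$ has two non-empty residuals, $b^{-1}K\subsetneq K$, which form a chain. The pivot $bb$ gives a second chain. Placing one chain above the other gives an ordered automaton for $W$.

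We will see that pivots always exist, and that positionality forces these residuals to form chains.

## 5. Obtaining the characterisation

### 5.1 Signature automata and full progress consistency

Theorem 1 only mentions deterministic signature automata, so we give the definition of [CO26] in that case. A relation *refines* another if it is contained in it. For a preorder $\sqsubseteq_y$, we write $\sim_y$ for its equivalence and $\sqsubset_y$ for its strict part. The relation $\sim_{-1}$ relates all states.

**Definition 3.** A deterministic parity automaton $\mathcal S$ with greatest priority $d$ is a *signature automaton* if its states carry total preorders $\sqsubseteq_0,\dots,\sqsubseteq_d$, each refining the previous one, such that the following hold for all even $x\le d$.

- **(I)** If $q\sqsubseteq_0 p$, then $L(\mathcal S_q)\subseteq L(\mathcal S_p)$.
- **(II)** If $q\sim_x q'$, $q\xrightarrow{a:y}p$ and $q'\xrightarrow{a:y'}p'$, then $p\sim_x p'$, and $y=y'$ whenever $y\le x$.
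- **(III)** If $x\ge2$, $q\sim_{x-2}q'$ and $q\sqsubset_{x-1}q'$, then there is no path $q\xrightarrow{w:\ge x}q'$.
- **(IV)** If $q\sim_{x-1}q'$, $q\sqsubseteq_x q'$ and $q\xrightarrow{a:\ge x}p$, then $q'\xrightarrow{a:\ge x}p'$ with $p\sim_{x-1}p'$ and $p\sqsubseteq_x p'$.

It is *fully progress consistent* if, for all even $x\le d$, whenever $q\sqsubset_x p$ and $q\xrightarrow{w:\ge x}p$, we have $w^\omega\in L(\mathcal S_q)$.

### 5.2 From positionality to signature automata

**Global hypothesis.** In this subsection, $W$ is ω-regular and satisfies (1).

#### Three consequences of positionality

We use (1) only through the next lemma. Conditions of this kind appear in [BCRV24, CO26, CI26, NP26].

**Lemma 4.** *Let $R$ be a residual of $W$, and let $s,t$ be finite words.*

- **(P1)** *The residuals of $W$ are totally ordered by inclusion.*
- **(P2)** *If $R\subsetneq s^{-1}R$, then $s^\omega\in R$.*
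- **(P3)** *If $s^{-1}R=t^{-1}R=R$ and $(st)^\omega\in R$, then $s^\omega\in R$ or $t^\omega\in R$.*

*Proof.* We use finite ε-free Eve-games in which Eve has a choice at just one vertex $v$. Paths entering $v$ may be empty.

For (P1), suppose that $u_1^{-1}W$ and $u_2^{-1}W$ are incomparable. For $i=1,2$, choose an ultimately periodic word $w_i$ that lies in $u_i^{-1}W$ and not in the other residual. Let two paths labelled $u_1,u_2$ enter $v$, and let two lassos labelled $w_1,w_2$ leave it. Eve wins from the start of both paths, but each positional strategy loses from one of them.

For the other two items, write $R=u^{-1}W$ and let a path labelled $u$ enter $v$.

For (P2), attach to $v$ a cycle labelled $s$ and a lasso labelled by some $w\in s^{-1}R\setminus R$. Eve wins by producing $usw$. A positional strategy produces $us^\omega$ or $uw$, and $uw\notin W$. Hence $s^\omega\in R$.

For (P3), we may assume that $s$ and $t$ are non-empty. Attach to $v$ two cycles labelled $s$ and $t$. Eve wins by alternating them, so she also wins by repeating one of them. ∎

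#### Layers and pivots

Fix a deterministic parity automaton for $W$. The *type* $h(s)$ of a finite word $s$ records, for each state, the state reached on $s$ and the least priority seen. The types form a finite monoid $M$, and $h$ is a morphism. For a residual $R$, whether $s^\omega\in R$ depends only on $h(s)$.

A *layer* is a finite set of vertices with a partial transition function $(v,a)\mapsto v\cdot a$, together with a residual $R_v$ for each vertex. We require $R_{v\cdot a}=a^{-1}R_v$ whenever $v\cdot a$ is defined. Layers may have dead-ends.

A *loop* at $v$ is a word $s$ with $v\cdot s=v$. It is *winning* if $s^\omega\in R_v$, and *losing* otherwise. The types of the loops at $v$ form a submonoid $M_v$ of $M$. We use three rules freely.

- Loops at $v$ of the same type have the same status. So do a loop and its positive powers.
- If $v\cdot s=v'$ and $v'\cdot t=v$, then the loop $st$ at $v$ and its *rotation* $ts$ at $v'$ have the same status, since $(st)^\omega=s(ts)^\omega$.
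- A product of two losing loops at $v$ is losing, by (P3).

**Definition 5.** A *pivot* at $v$ is a winning loop $e$ at $v$ such that, for all loops $s,s'$ at $v$,
$$eses'\text{ is winning}\iff es\text{ and }es'\text{ are both winning}.$$

**Lemma 6** (Existence of pivots). *Every winning loop is a prefix of a pivot at the same vertex.*

*Proof.* Let $c$ be a winning loop at $v$. A *candidate* is a winning loop at $v$ that has $c$ as a prefix and whose type is idempotent. Some power of $c$ is a candidate. Choose a candidate $e$ for which
$$E=h(e)\,M_v\,h(e)$$
has the fewest elements. The set $E$ is a monoid with identity $h(e)$. We claim that, for every loop $s$ at $v$,
$$es\text{ is winning}\iff h(ese)\text{ is invertible in }E.$$

Let $f$ be a positive power of $ese$ whose type is idempotent. The loops $es$, $ees$, $ese$ and $f$ all have the same status.

If $h(ese)$ is invertible, then $h(f)$ is an invertible idempotent of $E$. So $h(f)=h(e)$, and $f$ is winning.

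Conversely, if $f$ is winning, then it is a candidate. Since $h(f)M_vh(f)\subseteq E$, minimality gives equality. Thus $h(e)\in h(f)M_vh(f)$, which yields $h(e)=h(f)h(e)=h(f)$. A power of $h(ese)$ is therefore the identity of $E$, and the claim follows.

Finally, $h(eses'e)=h(ese)\,h(es'e)$. In a finite monoid, a product is invertible exactly when both factors are. Hence $e$ is a pivot. ∎

#### Adding an ordered layer

**Definition 7.** An *ordered extension* of a layer $G$ is a layer $H$ with a surjection $\pi\colon H\to G$ and a total order on each fibre of $\pi$. We require that $R_p=R_{\pi(p)}$, that $\pi(p\cdot a)=\pi(p)\cdot a$ whenever $p\cdot a$ is defined, and the following properties. Only vertices of the same fibre are compared.

- **Monotonicity.** If $p\le p'$ and $p\cdot a$ is defined, then so is $p'\cdot a$, and $p\cdot a\le p'\cdot a$.
- **Progress.** If $p<p\cdot s$, then $s$ is a winning loop at $\pi(p)$.
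- **Covering.** If $c$ is a winning loop at $v$ and $p$ is the greatest vertex over $v$, then $p\cdot c$ is defined.
- **Shrinking.** If $p$ has an outgoing transition, then $M_p\subsetneq M_{\pi(p)}$.

**Lemma 8** (Extension). *If every transition of a layer $G$ lies on a losing loop, then $G$ has an ordered extension.*

*Proof.* First, *every path of $G$ is a prefix of a losing loop.* We argue by induction on its length, the empty loop being losing. Suppose that $u\bar u$ is a losing loop at $v$, and that $a\bar a$ is a losing loop at $v\cdot u$. Then $(a\bar a)(\bar uu)$ is losing, and so is its rotation $ua\bar a\bar u$.

Let $e$ be a pivot at a vertex $o$, and set
$$K_e=\{s\mid s\text{ is a loop at }o\text{ and }es\text{ is winning}\}.$$
If $o\cdot u=v$, then all words of $u^{-1}K_e$ lead from $v$ to $o$. For any $w$ leading from $v$ to $o$, rotation gives
$$w\in u^{-1}K_e\iff\text{the loop }weu\text{ at }v\text{ is winning}.\tag{A}$$
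In particular, $u^{-1}K_e$ depends only on $v$ and $h(u)$. Let $C_e(v)$ be the finite family of the non-empty sets $u^{-1}K_e$ with $o\cdot u=v$.

**Claim.** *The following hold for every vertex $v$ and every $P\in C_e(v)$.*

- *(i) The family $C_e(v)$ is totally ordered by inclusion.*
- *(ii) Every loop $s$ at $v$ with $P\subsetneq s^{-1}P$ is winning.*
- *(iii) Some loop $t$ at $v$ satisfies $t^{-1}P\ne P$.*

*Proof of the claim.* For (i), suppose that $w\in u^{-1}K_e\setminus u'^{-1}K_e$ and $w'\in u'^{-1}K_e\setminus u^{-1}K_e$. As $e$ is a pivot, $e\,uw\,e\,u'w'$ is winning. But its rotation $(weu')(w'eu)$ is a product of two losing loops by (A), a contradiction.

For the other two items, write $P=u^{-1}K_e$.

For (ii), take $w\in s^{-1}P\setminus P$. By (A), the loop $s(weu)$ is winning and $weu$ is losing. So $s$ is winning.

For (iii), take $w\in P$ and extend $weu$ to a losing loop $t=weut'$ at $v$. Its rotation $e\,ut'w$ is losing. As $e$ is a pivot, $e\,utw=(e\,uw)(e\,ut'w)$ is losing too. Hence $w\notin t^{-1}P$. ◇

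We now stack these chains. The set $K_e$ depends only on $o$ and $h(e)$, so there are finitely many pairs $(o,K_e)$. Choose pivots $e_1,\dots,e_m$, with $m\ge0$, representing all of them.

The fibre of $H$ over $v$ consists of a least element $\bot$, followed by the pairs $(i,P)$ with $P\in C_{e_i}(v)$ in lexicographic order. Different fibres are disjoint. This order is total by (i). For $p$ over $v$, define
$$p\cdot a=\max\{(i,a^{-1}P)\mid (i,P)\le p,\ a^{-1}P\neq\emptyset\},$$
and leave $p\cdot a$ undefined if this set is empty. If the set is non-empty, then $v\cdot a$ is defined, and we take the maximum in the fibre over it.

Monotonicity is immediate from this formula. The index $i$ never increases along a transition. If $s^{-1}P\neq\emptyset$, then $(i,P)\cdot s=(i,s^{-1}P)$. Otherwise, $(i,P)\cdot s$ is undefined or has a smaller index. Progress therefore follows from (ii).

For covering, let $c$ be a winning loop at $v$. By Lemma 6, it is a prefix of a pivot $e$ at $v$, represented by some $e_i$. Since $e\in K_e$, we have $c^{-1}K_e\ne\emptyset$. So $c$ can be read from $(i,K_e)$, and by monotonicity from the greatest vertex over $v$.

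For shrinking, note that $\bot$ has no outgoing transition. The loops at $(i,P)$ are the loops $s$ at $v$ with $s^{-1}P=P$. Among loops at $v$, this condition depends only on $h(s)$. By (iii), some type of $M_v$ fails it. ∎

#### The automaton of a tower

We define layers $G_0,G_1,G_2,\dots$ as follows.

- The vertices of $G_0$ are the residuals, with $R\cdot a=a^{-1}R$. We view them as a single fibre, totally ordered by inclusion using (P1).
- For even $x$, the layer $G_{x+1}$ has the vertices of $G_x$ and keeps only the transitions that lie on a losing loop of $G_x$. It projects to $G_x$ by the identity.
- Every losing loop of $G_x$ survives in $G_{x+1}$, so Lemma 8 applies. Let $G_{x+2}$ be an ordered extension of $G_{x+1}$.

If a vertex $p$ of $G_{2n}$ has an outgoing transition, then so do all its projections. Shrinking then gives $1\le|M_p|\le|M|-n$. Hence $G_N$ has no transition for $N=2|M|$.

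The states of our automaton $\mathcal S$ are the vertices of $G_N$. For a state $q$, let $q_y$ be its projection to $G_y$. Set $q\sqsubseteq_y p$ if $(q_0,\dots,q_y)\le(p_0,\dots,p_y)$ lexicographically. This makes sense because the first difference occurs at an even index, between two vertices of the same fibre. These total preorders refine one another, and $q\sim_y p$ means $q_y=p_y$.

The initial state is any $q$ with $q_0=W$. The transition $q\xrightarrow{a:y}p$ is given by two rules:

- $y$ is the greatest index such that $q_y\cdot a$ is defined in $G_y$ (so $y<N$);
- $p$ is the $\sqsubseteq_N$-greatest state with $p_y=q_y\cdot a$.

Projections preserve transitions. So, for every finite word $w$, if the run from $q$ on $w$ ends in $p$, then
$$q\xrightarrow{w:\ge y}p\iff q_y\cdot w\text{ is defined in }G_y,\qquad\text{and in that case }p_y=q_y\cdot w.\tag{B}$$

**Lemma 9.** *For every state $q$, we have $L(\mathcal S_q)=q_0$.*

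*Proof.* It suffices to compare the two languages on ultimately periodic words. We may write such a word as $uw^\omega$ with
$$q\xrightarrow{u}p\xrightarrow{w:y}p,$$
where the last transition of the cycle has priority $y$. By (B), we have $p_0=u^{-1}q_0$, the word $w$ is a loop at $p_y$ in $G_y$, and $p_{y+1}\cdot w$ is undefined in $G_{y+1}$. We must show that this loop is winning exactly when $y$ is even.

If $y$ is even, a losing loop would have survived in $G_{y+1}$. So $w$ is winning.

If $y$ is odd, then $p_{y+1}$ is the greatest vertex over $p_y$, because $p$ is the target of a transition of priority $y$. By covering, $w$ is losing. ∎

**Lemma 10.** *The automaton $\mathcal S$ is a fully progress consistent signature automaton.*

*Proof.* We keep the preorders up to the greatest priority that occurs. Item (I) follows from Lemma 9.

For (II), let $q_x=q'_x$ with $x$ even. Then $q_y=q'_y$ for all $y\le x+1$. There are two cases for a letter $a$. Either it has the same priority $y\le x$ and the same target from $q$ and from $q'$, or it has priority greater than $x$ from both and both targets project to $q_x\cdot a$.

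Item (III) is vacuous, since $\sqsubseteq_{x-1}$ equals $\sqsubseteq_{x-2}$ for even $x\geq 2$.

By (B), item (IV) is the monotonicity of $G_x$. For $x=0$, it is the monotonicity of $R\mapsto a^{-1}R$.

Finally, let $q\sqsubset_x p$ and $q\xrightarrow{w:\ge x}p$. Let $z\le x$ be the first index with $q_z\ne p_z$. It is even, and (B) gives $q_z<p_z=q_z\cdot w$. Then $w^\omega\in q_0=L(\mathcal S_q)$, by (P2) if $z=0$ and by progress otherwise. ∎

This proves (1) ⇒ (2).

### 5.3 From signature automata to ε-completions

**Definition 11.** Let $d$ be even. An automaton with ε-transitions and priorities in $[0,d+1]$ is *ε-complete* if:

- the relations $\xrightarrow{\varepsilon:1},\xrightarrow{\varepsilon:3},\dots,\xrightarrow{\varepsilon:d+1}$ are total preorders, each refining the previous one;
- for even $x\le d$, the transition $q\xrightarrow{\varepsilon:x}q'$ is present exactly when $q'\xrightarrow{\varepsilon:x+1}q$ is absent.

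An automaton is *ε-completable* if it can be made ε-complete by adding ε-transitions, without changing its language. We write $q\ge_x q'$ for $q\xrightarrow{\varepsilon:x+1}q'$.

**Global hypothesis.** In this subsection, $\mathcal S$ is any deterministic, fully progress consistent signature automaton recognising $W$.

Property (P1) holds by (I). Property (P2) also holds. Indeed, if $L(\mathcal S_q)\subsetneq L(\mathcal S_{q\cdot s})$, then $q\sqsubset_0 q\cdot s$, and full progress consistency applies.

#### Interleaving two losing loops

**Lemma 12** (Interleaving). *Let $R$ be a residual. Let $u=u_1\cdots u_k$ and $v=v_1\cdots v_l$ be non-empty words, cut into possibly empty blocks with $u_i^{-1}R=v_j^{-1}R=R$ for all $i,j$. If $u^\omega\notin R$ and $v^\omega\notin R$, then there is a word*
$$w=u_{i_1}v_{j_1}\cdots u_{i_n}v_{j_n}$$
*that uses every index $i$ and every index $j$, and such that $w^\omega\notin R$.*

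*Proof.* Consider the finite graph with nodes $(p,0)$ and $(p,1)$ for the states $p$ with $L(\mathcal S_p)=R$, and with edges
$$(p,0)\xrightarrow{u_i}(p\cdot u_i,1),\qquad(p,1)\xrightarrow{v_j}(p\cdot v_j,0).$$
Let $C$ be a strongly connected component that no edge leaves. Take a closed walk through all edges of $C$, starting on side $0$. Its label $w$ has the required form and labels a cycle of $\mathcal S$. Let $x$ be the least priority on this cycle. If $x$ is odd, we are done.

Suppose that $x$ is even, and let $Z$ be the set of states occurring in $C$. Any two of them are joined by a path with priorities $\ge x$. We show by induction on $y\le x$ that $Z$ lies in a single $\sim_y$-class. The case $y=-1$ is trivial, and the step for odd $y$ is (III).

Let $y$ be even, and let $p$ be $\sqsubseteq_y$-minimal in $Z$. By symmetry, assume that $(p,0)\in C$. Put
$$U=\{p'\mid p'\sim_{y-1}p\text{ and }p'\sqsupseteq_y p\}.$$
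Each $u_i$ leads from $p$ into $Z\subseteq U$, with priorities $\ge y$. By (IV), it therefore leads from any state of $U$, with priorities $\ge y$, to a state of $U$ that is $\sqsupseteq_y p\cdot u_i$. Consequently, the rotation $u'=u_{i+1}\cdots u_ku_1\cdots u_i$ satisfies
$$p\xrightarrow{u':\ge y}p\cdot u'\sqsupseteq_y p\cdot u_i .$$
If $p\cdot u_i\sqsupset_y p$, full progress consistency gives $u'^\omega\in R$. Then $u^\omega=u_1\cdots u_iu'^\omega\in R$, which is false. So $p\cdot u_i\sim_y p$ for every $i$.

Now $p\cdot u_1$ is also minimal in $Z$, and it occurs on side $1$. The same argument gives $p\cdot u_1v_j\sim_y p$ for every $j$. By (II), all blocks map the $\sim_y$-class of $p$ into itself. As $C$ is strongly connected, this class contains $Z$, and the induction is complete.

Let $D$ be the $\sim_x$-class containing $Z$. Each block leads from some state of $D$ into $D$ with priorities $\ge x$, and at least one block produces $x$ in doing so. By (II), the same is true from every state of $D$. So $u^\omega$ or $v^\omega$ is accepted from the states of $Z$, a contradiction. ∎

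#### Adding ε-transitions

The next statement is the counterpart of the local completion theorem in [CO26, Section 6.2].

**Lemma 13.** *Let $\mathcal A$ be a parity automaton recognising $W$, possibly with ε-transitions. For all states $q,q'$ and every even $x$, one of the transitions*
$$q\xrightarrow{\varepsilon:x}q',\qquad q'\xrightarrow{\varepsilon:x+1}q$$
*can be added to $\mathcal A$ without changing its language.*

*Proof.* Suppose that each of the two additions enlarges the language. Then $q$ and $q'$ are both reachable in $\mathcal A$.

For a reachable state $p$, let $R(p)$ be the least of the residuals $u^{-1}W$ such that $u$ labels a path from $q_{\mathrm{init}}$ to $p$. It exists by (P1). We have $L(\mathcal A_p)\subseteq R(p)$, $R(q_{\mathrm{init}})\subseteq W$, and
$$p\xrightarrow{w}p'\implies R(p')\subseteq w^{-1}R(p).\tag{C}$$

**Claim.** *Let $\tau=r\xrightarrow{\varepsilon:y}r'$ be one of the two transitions, and assume that $R(r')\subseteq R(r)$. Put $R=R(r')$. Then $R(r)=R$, and $\mathcal A$ has paths $r'\xrightarrow{u_i}r$, for $1\le i\le k$, such that:*

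- *$u_i^{-1}R=R$ for every $i$;*
- *$u=u_1\cdots u_k$ is non-empty and $u^\omega\notin R$;*
- *the minimum of $y$ and the priorities on these paths is even.*

*Proof of the claim.* By assumption, (C) remains true for paths that use $\tau$. So $R\subseteq\beta^{-1}W$ whenever $\beta$ labels a path from $q_{\mathrm{init}}$ to $r'$ in the enlarged automaton.

Take an accepting run of the enlarged automaton on a word $\alpha\notin W$. It must use $\tau$. If there were a last use, cutting just after it would give $\alpha=\beta\gamma$ with $\gamma\in L(\mathcal A_{r'})\subseteq R\subseteq\beta^{-1}W$, which is impossible. Hence $\tau$ is used infinitely often.

Run $\mathcal S$ on $\alpha$ alongside. Among the positions just after a use of $\tau$, infinitely many carry the same state of $\mathcal S$. Choose two of them, late enough and far enough apart that:

- the factor $u$ between them is non-empty;
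- for each of the two runs, the least priority between them is the lower limit of that run.

Let $\beta$ be the prefix before the first position. Then $\mathcal S$ rejects $\beta u^\omega$, so $u^\omega\notin R$. Cutting the accepting run at the uses of $\tau$ between the two positions gives paths $r'\xrightarrow{u_i}r$ with the last two properties.

By (C), we have $R\subseteq R(r)\subseteq u_i^{-1}R$ for every $i$. Suppose that $R\subsetneq u_i^{-1}R$ for some $i$. The rotation $u'=u_{i+1}\cdots u_ku_1\cdots u_i$ then satisfies $u'^{-1}R\supseteq u_i^{-1}R\supsetneq R$. By (P2),
$$u'^\omega\in R\subseteq(u_1\cdots u_i)^{-1}R,$$
so $u^\omega\in R$, which is false. Thus $R=R(r)=u_i^{-1}R$ for every $i$. ◇

By (P1), the claim applies to at least one of the two transitions. It gives $R(q)=R(q')=R$, so it applies to both.

We obtain paths $q'\xrightarrow{u_i}q$, with least priority $m$ overall, and paths $q\xrightarrow{v_j}q'$, with least priority $m'$ overall. Both $\min(m,x)$ and $\min(m',x+1)$ are even. The second fact says that $m'$ is even and $m'\le x$. Hence $\min(m,m')=\min(\min(m,x),m')$ is even.

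Lemma 12 gives an alternating product $w$ of the $u_i$ and $v_j$, using all of them, with $w^\omega\notin R$. But $w$ labels a cycle of $\mathcal A$ at $q'$ with least priority $\min(m,m')$. So $w^\omega\in L(\mathcal A_{q'})\subseteq R$, a contradiction. ∎

**Proposition 14** ((2) ⇒ (3″)). *Every parity automaton $\mathcal A$ recognising $W$ is ε-completable.*

*Proof.* Choose an even $d$ such that the priorities of $\mathcal A$ lie in $[0,d+1]$. Add a maximal set of ε-transitions with priorities in this range that leaves the language unchanged. Call the result $\mathcal B$, and let $x\le d$ be even.

If $\mathcal B$ has a possibly empty path of ε-transitions from $q$ to $q'$ with priorities $\ge x$, then $q\ge_x q'$. Indeed, an accepting run that uses $q\xrightarrow{\varepsilon:x+1}q'$ infinitely often has lower limit at most $x$. So any accepting run stays accepting when this transition is replaced by the path. By maximality, the transition is in $\mathcal B$.

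It follows that $\ge_x$ is a preorder, and that $\ge_{x+2}$ refines $\ge_x$ when $x<d$. If $q'\not\ge_x q$, then Lemma 13 and maximality show that $\mathcal B$ contains $q\xrightarrow{\varepsilon:x}q'$, and hence $q\ge_x q'$. So $\ge_x$ is total.

Finally, delete all transitions $q\xrightarrow{\varepsilon:x}q'$ with $x$ even and $q'\ge_x q$. The result is ε-complete. It lies between $\mathcal A$ and $\mathcal B$, so it recognises $W$. ∎

### 5.4 From ε-complete automata to positionality

#### Signatures

Fix an even $d$ and an infinite cardinal $\kappa$. A *signature* is a tuple $\lambda=(\lambda_1,\lambda_3,\dots,\lambda_{d+1})$ of ordinals below $\kappa$. Write $\lambda\xrightarrow{y}\lambda'$ if, on the indices $\le y$, the tuple $\lambda$ is lexicographically at least $\lambda'$, and strictly greater when $y$ is odd. By well-foundedness, the priorities along an infinite sequence of such moves have an even lower limit.

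The converse is classical [EJ91, Wal96].

**Lemma 15.** *Let $T$ be a $[0,d+1]$-graph with fewer than $\kappa$ vertices, in which every infinite path has an even lower limit. Its vertices can be given signatures so that $t\xrightarrow{y}t'$ implies $\lambda(t)\xrightarrow{y}\lambda(t')$.*

*Proof.* For odd $y$, put $t'$ below $t$ if some path from $t$ to $t'$ has least priority $y$. This relation is well-founded. Let $\lambda_y(t)<\kappa$ be the rank of $t$. This rank does not increase along edges of priority $\ge y$, and it decreases along edges of priority $y$. ∎

#### The universal graph

**Proposition 16** ((3′) ⇒ (4)). *If a history-deterministic ε-complete automaton $\mathcal A$ recognises $W$, then for every $\kappa$ there is a well-ordered monotone $(\kappa,W)$-universal graph.*

*Proof.* Enlarging $\kappa$ only strengthens the conclusion, so assume $\kappa>|\Sigma|+\aleph_0$. For a state $q$ and a signature $\lambda$, put
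$$\langle q,\lambda\rangle=([q]_0,\lambda_1,[q]_2,\lambda_3,\dots,[q]_d,\lambda_{d+1}),$$
where $[q]_x$ is the class of $q$ for $\ge_x$. These tuples are well-ordered lexicographically, and they are the vertices of $U$.

A *step* $(q,\lambda)\xrightarrow{w}(q',\lambda')$ is a non-empty path $q\xrightarrow{w:y}q'$ of $\mathcal A$ such that $\lambda\xrightarrow{y}\lambda'$. Put an edge $\alpha\xrightarrow{a}\beta$ in $U$ if there is a step $(q,\lambda)\xrightarrow{a}(q',\lambda')$ with $\alpha\ge\langle q,\lambda\rangle$ and $\langle q',\lambda'\rangle\ge\beta$. The graph $U$ is monotone by definition.

We show that each $\langle q_{\mathrm{init}},\lambda\rangle$ satisfies $W$. Any inequality $\langle q,\lambda\rangle\ge\langle q',\lambda'\rangle$ falls into one of three cases.

- The first difference is $[q]_x>[q']_x$. Then $q\xrightarrow{\varepsilon:x}q'$ and $\lambda\xrightarrow{x}\lambda'$, which is a step.
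- The first difference is $\lambda_{x+1}>\lambda'_{x+1}$. Then $q\xrightarrow{\varepsilon:x+1}q'$ and $\lambda\xrightarrow{x+1}\lambda'$, which is a step.
- The tuples are equal. Then $q\xrightarrow{\varepsilon:d+1}q'$ and $\lambda=\lambda'$.

An infinite path from $\langle q_{\mathrm{init}},\lambda\rangle$ thus gives a run of $\mathcal A$ with the same label. This run consists of infinitely many steps, together with transitions of priority $d+1$ that leave the signature unchanged. The steps have an even lower limit, and inserting the greatest priority does not change it. So the run is accepting.

Add to $U$ a greatest vertex $\top$ with all possible outgoing edges. Then discard the vertices from which no infinite path starts. Both operations preserve monotonicity.

For universality, let $G$ be a $\Sigma$-graph with fewer than $\kappa$ vertices. Let $T$ be the forest of finite paths of $G$ that start in a vertex satisfying $W$. The resolver assigns a state $q(t)$ to each $t\in T$. To each edge of $T$ it assigns a path of $\mathcal A$, and we label the edge with the least priority of that path. All resulting runs are accepting, so Lemma 15 provides signatures $\lambda(t)$. The map $\psi(t)=\langle q(t),\lambda(t)\rangle$ is then a morphism from $T$ to $U$. It avoids the discarded vertices, since $T$ has no dead-ends.

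For a vertex $v$ of $G$, let $\phi(v)$ be the least $\psi(t)$ over the paths $t\in T$ ending in $v$, or $\top$ if there is none. Consider an edge $v\xrightarrow{a}v'$ with $\phi(v)=\psi(t)$, and let $t'$ extend $t$ by this edge. Then $\phi(v)\xrightarrow{a}\psi(t')\ge\phi(v')$. By monotonicity and the definition of $\top$, the map $\phi$ is a morphism.

If $v$ satisfies $W$, the empty path at $v$ shows that $\phi(v)\le\langle q_{\mathrm{init}},\lambda\rangle$ for some $\lambda$. So $\phi(v)$ satisfies $W$. ∎

#### Positional strategies

The last implication is Ohlmann's theorem [Ohl23]. We give its proof in the presence of ε-edges.

**Proposition 17** ((4) ⇒ (5)). *If $W$ has well-ordered monotone $(\kappa,W)$-universal graphs for all $\kappa$, then $W$ is positional over all games.*

*Proof.* Fix a $W$-game and a strategy $\sigma$ that wins from every vertex from which Eve can win. Let $T$ be the set of finite plays that start in such a vertex and follow $\sigma$. Put $t\xrightarrow{a}t'$ if $t'$ extends $t$ by some ε-edges followed by one edge labelled $a$. This makes $T$ a $\Sigma$-graph in which the empty plays satisfy $W$. Take a morphism $\phi\colon T\to U$ given by universality, for some $\kappa>|T|$.

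Let $\phi^*(t)$ be the least value of $\phi$ on the plays obtained from $t$ by removing zero or more final ε-edges. Suppose that $t'\in T$ extends $t$ by one edge. If this is an ε-edge, then $\phi^*(t)\ge\phi^*(t')$. If it is labelled $a\in\Sigma$, then $\phi^*(t)\xrightarrow{a}\phi^*(t')$, by monotonicity.

For each vertex $v$ at which some play of $T$ ends, choose such a play $t_v$ minimising $\phi^*$, and set $\mu(v)=\phi^*(t_v)$. At such a vertex, if she owns it, let Eve play $\sigma(t_v)$. Elsewhere she plays arbitrarily. This strategy is positional.

Suppose that $\mu(v)$ is defined. Every edge from $v$ to $v'$ that the strategy allows extends $t_v$ within $T$, so $\mu(v')$ is defined. Moreover, $\mu(v)\ge\mu(v')$ if the edge is labelled ε, and $\mu(v)\xrightarrow{a}\mu(v')$ if it is labelled $a$. By monotonicity, the label of every play from $v$ that follows the strategy also labels a path of $U$ from $\mu(v)$.

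If Eve can win from $v$, then $\mu(v)$ is at most the image of the empty play at $v$. So $\mu(v)$ satisfies $W$, and the positional strategy wins from $v$. ∎

This completes the proof of Theorem 1.

## 6. Conclusions

Section 5.2 uses positionality only through (P1), (P2) and (P3). These three conditions therefore characterise positionality of ω-regular objectives. This gives a characterisation in the style of [CI26, NP26] whose proof does not presuppose the lift.

The signature automaton built here may be much larger than a given deterministic automaton for $W$. We therefore do not recover the polynomial-time construction of signature automata from [CO26, Section 6.1], which is not part of Theorem 1. Polynomial-time decidability of positionality is unaffected, since the greedy procedure of [CO26, Section 6.2] needs only Theorem 1 and Lemma 13.
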